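# The spectrum of the three-dimensional q-oscillator model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the joint spectrum of the layer transfer matrix of the q-oscillator model on square and Kagome tori of any size, for any occupation numbers. For nonresonant parameters, the eigenvalues are exactly the solutions of two dual families of Baxter equations. In the unitary regime, including the homogeneous lattice, they are exactly the polynomials in two q-commuting variables that have prescribed boundary coefficients and a convergent inverse. Both descriptions assume a mild condition on the diagonal lines, and the remaining cases follow by continuity. We also compute all eigenvalues of the (2+1)-dimensional evolution operator on every charge sector that it preserves.

## 1. Introduction

The matrix $\mathtt r$ relating the two PBW bases of $U_q(\mathfrak n_+)\subset U_q(sl_3)$ solves the tetrahedron equation [S2]. It defines an interacting quantum system in 2+1 dimensions, with q-oscillators at the vertices of a lattice on a torus. A layer transfer matrix $T$ gives commuting integrals of motion. On the Kagome lattice, a layer of $\mathtt r$-matrices is a local unitary evolution operator $U$. The basic problem is to find the spectra of $T$ and $U$.

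**Previous results.**

- On the square lattice, Bazhanov and Sergeev [BS] identified $T$ with the transfer matrices of a higher-rank XXZ chain of symmetric tensors. Sergeev [S1] wrote $T$ as a "quantum curve" and showed that, for sufficiently inhomogeneous parameters, its eigenvalues satisfy two dual families of Baxter equations.
- For spin chains, completeness is known for generic rank-one chains [TV], for rational chains including homogeneous ones [MTV1, CLV], and for trigonometric $gl_n$ chains of vector representations with generic inhomogeneities [MN]. These results do not apply to the Kagome lattice.
- On the Kagome lattice, Sergeev [S3] conjectured spectral equations for a subfamily of eigenstates of $U$, based on computations with at most four particles. In [S4] he uses those results to derive Bethe-type equations for $T$ and to relate them to $U$. We have not compared our formulas with those of [S4], and claim no priority for the form of the equations.

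**What is new.** We prove necessary and sufficient spectral conditions for arbitrary lattice size and particle number (Theorems 1 and 2), and a finite formula for the eigenvalues of $U$ (Theorem 3). To our knowledge these are the first completeness theorems for the Kagome model. Theorem 2 also appears to be new on the square lattice, where it covers homogeneous periodic XXZ chains of any rank with any symmetric tensors. Section 8 derives explicit Bethe equations, which contain those proposed in [S3] for particles on one line.

We do not treat the thermodynamic limit or the sectors that $U$ permutes nontrivially. We prove simplicity of the spectrum only for generic parameters.

Comparing an intersection number with the dimension of a space of states is a strategy taken from [MTV2]. The use of q-Manin matrices follows [GLZ, CFRS].

## 2. The model and the theorems

Fix $0<q<1$. Put $t=q^2$ and $(t)_n=\prod_{r=1}^n(1-t^r)$, and let ${m\brack i}$ be the Gaussian binomial in $t$. The Fock space has basis $|n\rangle$, $n\ge0$, with
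$$\mathbf a^+|n\rangle=|n+1\rangle,\qquad \mathbf a^-|n\rangle=(1-t^n)|n-1\rangle,\qquad \mathbf k|n\rangle=q^n|n\rangle .$$
Let $D$ be the algebra generated by $X^{\pm1},Y^{\pm1}$ with $XY=tYX$. Put
$$[i,j]=q^{-ij}X^iY^j=q^{ij}Y^jX^i,\qquad Z=[1,1].$$
The anti-automorphism $\omega$ exchanging $X$ and $Y$ sends $[i,j]$ to $[j,i]$.

### The transfer matrix

On $\mathbb R^2/\mathbb Z^2$ draw $A\ge1$ oriented lines of direction $(1,0)$, $B\ge0$ of direction $(1,1)$, and $C\ge1$ of direction $(0,1)$, with no three concurrent. The letters $a,b,c$ denote lines of these three kinds. Each vertex carries a Fock space, and each edge $\epsilon$ has a weight $w_\epsilon\in\mathbb C^*$.

A *flow* assigns nonnegative integers to the edges and is conserved at each vertex. It has a homology class $(i,j)$. A flow with values in $\{0,1\}$ has the following vertex weights.

| Occupied edges at the vertex | Weight |
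|---|---|
| none, or all four | $1$ |
| straight along the line of smaller slope | $\mathbf k$ |
| straight along the line of larger slope | $-q\mathbf k$ |
| left turn | $\mathbf a^+$ |
| right turn | $\mathbf a^-$ |

Let $T_{ij}$ be the sum, over such flows of class $(i,j)$, of the product of the vertex weights and the weights of the occupied edges. The $T_{ij}$ commute (see [BS, IKTY] and Section 3). Set
$$T=\sum_{i,j}(-1)^{i+j+ij}\,T_{ij}\,[i,j].$$

The operator $T$ conserves the following charges, formed from the occupation numbers $n_v$:
$$d_a=\sum_{v\in a}n_v,\qquad d_c=\sum_{v\in c}n_v,\qquad d_b=\sum_c n_{b\cap c}-\sum_a n_{a\cap b}.$$
Put $N_A=\sum d_a$ and $N_C=\sum d_c$, so that $N_C=N_A+\sum d_b$. Each charge sector $H_d$ is finite-dimensional. An *eigenvalue* on $H_d$ is an element $\tau\in D$ with $Tv=\tau v$ for some $0\neq v\in H_d$.

Let $w_\ell$ be the product of the weights along a line $\ell$, and put
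$$z_a=w_a,\qquad z_b=(-q)^Aw_b,\qquad z_c=(-q)^{A+B}w_c,\qquad \zeta_\ell=z_\ell q^{d_\ell}.$$
Conjugation by $s^{n_v}$ moves weight across $v$ along either line. Hence the spectrum depends only on the $z_\ell$.

Let $\Delta$ be the set of lattice points with
$$0\le i\le A+B,\qquad 0\le j\le B+C,\qquad -C\le i-j\le A .$$
Call $\tau\in D$ *admissible* if it is supported in $\Delta$ and its terms on the six sides are as follows.

| Side | Terms of $\tau$ |
|---|---|
| $j=0$ | $\prod_a(1-\zeta_aX)$ |
| $i=0$ | $\prod_c(1-\zeta_cY)$ |
| $i-j=A$ | $q^{N_A}\prod_b(1-\zeta_bZ)\prod_a(-z_aX)$ |
| $j-i=C$ | $q^{N_C}\prod_c(-z_cY)\prod_b(1-z_bq^{-d_b}Z)$ |
| $j=B+C$ | $\prod_c(-z_cY)\prod_b(-z_bZ)\prod_a(q^{d_a}-z_aX)$ |
| $i=A+B$ | $\prod_c(q^{d_c}-z_cY)\prod_b(-z_bZ)\prod_a(-z_aX)$ |

Two distinct parallel lines *resonate* if $\zeta_\ell/\zeta_{\ell'}\in t^{\mathbb Z}$. The parameters are *nonresonant* if no two $a$-lines and no two $c$-lines resonate. For the diagonal lines we need only:

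> **(H)** If $b$ and $b'$ resonate, then $z_b=z_{b'}$ and $d_b=d_{b'}$.

This condition is empty for the square lattice. It holds for generic $w_b$, and in all sectors considered in Theorem 3. When it fails, the spectrum is the limit of the spectra at nearby weights where it holds.

**Theorem 1.** *Assume (H) and nonresonance. Then $\tau$ is an eigenvalue on $H_d$ if and only if it is admissible and there are nonzero polynomials $Q_a,Q_c$, of degrees at most $d_a,d_c$, such that*
$$\tau\,Q_a(Y)\in D\,(1-\zeta_aX),\qquad Q_c(X)\,\tau\in(1-\zeta_cY)\,D\qquad\text{for all }a,c.\tag{1}$$
*For generic weights the spectrum is simple, so there are exactly $\dim H_d$ such $\tau$.*

For $\tau=\sum\tau_{ij}[i,j]$, the first condition is the Baxter equation $\sum\tau_{ij}q^{ij}\zeta_a^{-i}y^jQ_a(t^iy)=0$.

The next theorem allows all resonances among the $a$-lines and among the $c$-lines.

**Theorem 2.** *Assume (H) and $|w_\epsilon|=1$ for all edges. Then $\tau$ is an eigenvalue on $H_d$ if and only if it is admissible and its formal inverse $\tau^{-1}=\sum_{i,j\ge0}g_{ij}[i,j]$ satisfies:*

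- *every row $\sum_i g_{ij}x^i$ converges for $|x|<1$;*
- *every column $\sum_j g_{ij}y^j$ converges for $|y|<q^{-A-B}$.*

### The evolution operator

The operator $\mathtt r$ of [S2] acts on three Fock spaces. It is determined by $\mathtt r|0,0,n\rangle=|0,0,n\rangle$ and
$$\mathtt r\,\mathbf k_2\mathbf a_1^+=(\mathbf k_3\mathbf a_1^++\mathbf k_1\mathbf a_2^+\mathbf a_3^-)\,\mathtt r,\qquad
\mathtt r\,\mathbf a_2^+=(\mathbf a_1^+\mathbf a_3^+-q\mathbf k_1\mathbf k_3\mathbf a_2^+)\,\mathtt r.\tag{2}$$

The Kagome lattice has $A=B=C=M$. After rescaling the torus to $(\mathbb R/M\mathbb Z)^2$, its lines are $y\in\mathbb Z$, $y-x\in\frac12+\mathbb Z$ and $x\in\mathbb Z$. Give the diagonal edges weight 1. Label by arrows the four neighbours of an integer point $p$ and the edges joining them to $p$. Define
$$\langle n'|U|n\rangle=\prod_p\langle n'_\rightarrow,n'_p,n'_\downarrow|\mathtt r|n_\leftarrow,n_p,n_\uparrow\rangle\;w_\leftarrow^{n_\leftarrow}w_\rightarrow^{n'_\rightarrow}w_\uparrow^{n_\uparrow}w_\downarrow^{n'_\downarrow}.$$
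When all weights are 1, this is the unitary operator of [S3]. It preserves $d_a,d_c$ and shifts the $d_b$ cyclically. So it preserves the sectors in which all $d_b$ have a common value $e$.

Put
$$f(X)=\sum_kf_kX^k=\prod_a\prod_{r=0}^{d_a}(1-\zeta_at^{-r}X).$$

**Theorem 3.** *Suppose all $d_b=e$, and put $\zeta=(-q)^Mq^e$. On $H_d$, the operator $U$ lies in the algebra generated by the $T_{ij}$. Write an eigenvalue of $T$ as $\tau=\sum_{r\ge0}\theta_r(Z)X^{M-r}$, and define*
$$\phi_0=1,\qquad\sum_{r=0}^n\theta_r(t^n/\zeta)\,\phi_{n-r}=0\quad(n\ge1).$$
*The corresponding eigenvalue of $U$ is*
$$\Lambda=\frac{(-1)^{N_A}}{\prod_a(-z_a)}\sum_{k=0}^{N_A+e}f_{M-e+k}\,\phi_k .$$

The recursion is well defined, since $\theta_0(t^n/\zeta)$ is a nonzero multiple of $(1-t^n)^M$.

**Example.** Take $M=1$, $d_a=d_c=1$ and all weights 1. Only the coefficient $\tau_{11}$ is unknown, and (1) gives $(\tau_{11}-q-q^3)^2=(1-t)^2$. Theorem 3 gives $\Lambda=(q+q^3-\tau_{11})/(1-t)=\pm1$, in agreement with $\mathtt r^2=1$.

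## 3. The inverse of the transfer matrix

At a vertex, let $m,m'$ be the incoming and outgoing flow on the line of smaller slope, and $l,l'$ those on the other line. Define an operator $W$ on the Fock space at that vertex as follows. Its matrix element $\langle n'|W|n\rangle$ vanishes unless $m'-m=l-l'=n-n'$, and in that case
$$\langle n'|W|n\rangle=\sum_{s=0}^{\min(n,n')}{m\brack n'-s}{l\brack n-s}\frac{(t)_n}{(t)_s}(-q)^\lambda q^{\mu\lambda+\mu s+\lambda s},\tag{3}$$
where $\mu=m-n'+s$ and $\lambda=l-n+s$. Terms with $\mu<0$ or $\lambda<0$ vanish.

**Proposition 4.** *We have $T^{-1}=\sum G_{ij}[i,j]$, where $G_{ij}$ is the sum of $\prod_vW_v\prod_\epsilon w_\epsilon^{\mathrm{flow}(\epsilon)}$ over all flows of class $(i,j)$.*

*Proof.* We use the quantum MacMahon theorem [GLZ]. Let $x_sx_r=qx_rx_s$ for $r<s$. Let $\mathcal M$ be a matrix whose entries commute with the $x_r$, and suppose the elements $(\mathcal Mx)_r$ satisfy the same relations as the $x_r$. Then
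$$\Big(\sum_I(-1)^{|I|}\det\nolimits_q\mathcal M_{II}\Big)^{-1}=\sum_{m}\Big(\text{coefficient of }\prod_rx_r^{m_r}\text{ in }\prod_r(\mathcal Mx)_r^{m_r}\Big).\tag{4}$$
Here products are taken in increasing order, and $\det_q\mathcal M=\sum_\pi(-q)^{-\mathrm{inv}\,\pi}\mathcal M_{\pi(1)1}\mathcal M_{\pi(2)2}\cdots$.

Cut the torus along a generic square. Then $n_1=A+B$ strands enter on the left and $n_2=B+C$ enter at the bottom. Number the incoming strands down the left side and then along the bottom. Number the outgoing strands along the top and then down the right side.

Sweep across the square. To each crossing assign the block
$$\begin{pmatrix}\mathbf a^+&\mathbf k\\-q\mathbf k&\mathbf a^-\end{pmatrix}$$
in the two adjacent positions involved, and to each edge weight assign a diagonal matrix. The block is a quantum matrix of quantum determinant 1. Entries of different factors commute, so the ordered product $\mathsf M$ is a quantum matrix.

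Let $\Pi$ have nonzero entries $\Pi_{r,n_1+r}=Y$ for $r\le n_2$ and $\Pi_{n_2+r,r}=X$ for $r\le n_1$. Because $XY=q^2YX$, the components of $\Pi x$ satisfy the relations of the $x_r$. So (4) applies to $\mathcal M=\mathsf M\Pi$.

Suppose $I$ contains $i$ left strands and $j$ bottom strands. Reordering columns shows that $\det_q\mathcal M_{II}$ is $(-q)^{-ij}X^iY^j$ times the corresponding quantum minor of $\mathsf M$. By the quantum Cauchy–Binet formula, this minor is the sum over $\{0,1\}$-flows with the given boundary. Hence the left side of (4) is $T^{-1}$.

Expand the right side one crossing at a time. A crossing contributes the coefficient of $x_1^{l'}x_2^{m'}$ in
$$(\mathbf a^+x_1+\mathbf kx_2)^m(-q\mathbf kx_1+\mathbf a^-x_2)^l .$$
The summands in each bracket $t$-commute, so the binomial theorem gives (3). The final reordering caused by $\Pi$ contributes $q^{ij}Y^jX^i=[i,j]$. ∎

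This presentation also gives commutativity. With $u=YX^{-1}$ we have $\mathcal M=L(u)X$ and $Xu=tuX$. The matrix $L(u)$ is the product of a constant quantum matrix and the cyclic symmetry of the trigonometric $R$-matrix, so it satisfies the RLL relation. The sums of its principal quantum minors therefore commute [CFRS, §6].

**Proposition 5.** *On $H_d$, write $T^{-1}=\sum_jh_j(X)Y^j$. Then $f(X)h_j(X)$ is a polynomial, and $\sum_iG_{ij}x^i$ converges for $|x|<1/\max|z_a|$. The same holds for $\omega(T)$, with $c$-lines in place of $a$-lines.*

*Proof.* Fix two basis states of $H_d$ and fix $j$. On each line $\ell$, a contributing flow is determined by its minimum $m_\ell\ge0$, since its jumps are prescribed by the two states.

The flux through every horizontal circle is $j$. So there are finitely many choices on the $b$- and $c$-lines; fix one. The $m_a$ are then free, and $i=i_0+\sum m_a$ for a constant $i_0\geq 0$.

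As a function of $m$, the weight (3) is $q^{m(l-n)}$ times a polynomial in $t^m$ of degree at most $n'$. It is also a polynomial in $q^m$, because $\lambda+s\ge0$ in every nonzero term. Along an $a$-line, $\sum l=j$ and $\sum n=\sum n'=d_a$. The total weight is therefore a linear combination of products
$$\prod_a\big(z_aq^{\,j-d_a+2r_a}\big)^{m_a},\qquad 0\le r_a\le d_a,\quad j-d_a+2r_a\ge0 .$$
Summing over the $m_a$ and using $[i,j]=(q^{-j}X)^iY^j$ proves both claims.

As a function of $l$, the weight (3) is $(-q)^lq^{l(m-n')}$ times a polynomial in $t^l$ of degree at most $n$. It is also $(-q)^l$ times a polynomial in $q^l$. So the same proof applies to the $c$-lines. ∎

Write an admissible $\tau$ and its inverse as $\tau=\sum Y^j\tau_j(X)$ and $\tau^{-1}=\sum Y^jk_j(X)$. The $k_j$ are rational functions, determined by
$$\sum_j\tau_{r-j}(t^jx)\,k_j(x)=\delta_{r0}.\tag{5}$$

## 4. Necessity and generic simplicity

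For a set $S$ of lines, let $\mathrm{cut}(S)$ be the sum of $n_v$ over the crossings between $S$ and its complement. By the table of weights, the flow filling exactly the lines of $S$ contributes to $T$ the term
$$q^{\mathrm{cut}(S)}\prod_{c\in S}(-z_cY)\prod_{b\in S}(-z_bZ)\prod_{a\in S}(-z_aX).\tag{6}$$

The numbers $i$, $j$ and $i-j$ are the signed fluxes through vertical, horizontal and diagonal circles. So $T$ is supported in $\Delta$. On a side of $\Delta$ one flux is extremal. This forces each of two families of lines to be entirely full or entirely empty, and the flow is then a union of lines. Summing (6) shows that every eigenvalue is admissible.

Necessity in Theorem 2 now follows from Proposition 5.

For Theorem 1, let $\tau$ be an eigenvalue. By Proposition 5, $f(t^jx)k_j(x)$ is a polynomial. By nonresonance, $k_j$ has at most a simple pole at $x=1/\zeta_a$, and has none there if $j>d_a$. The function $k_0=1/\tau_0$ does have a pole there. Taking residues in (5) shows that
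$$Q_a(Y)=\sum_jY^j\operatorname{Res}_{x=1/\zeta_a}k_j$$
satisfies (1). Applying the same argument to $\omega(\tau)$ gives $Q_c$.

**Lemma 6.** *For generic $z$, the spectrum on $H_d$ is simple.*

*Proof.* Let $v_\ell$ be the direction vector of $\ell$, and choose generic real numbers $\gamma_\ell$. Give an edge that makes up a fraction $\varphi$ of the line $\ell$ the weight $\varepsilon^{\gamma_\ell\varphi}$. A $\{0,1\}$-flow occupying fractions $\varphi_\ell$ of the lines has class $\sum\varphi_\ell v_\ell$ and edge weight $\varepsilon^{\sum\gamma_\ell\varphi_\ell}$.

For a generic linear form $\eta$, put $S=\{\ell:\gamma_\ell<\eta(v_\ell)\}$. The flow filling $S$ is the unique minimizer of $\sum(\gamma_\ell-\eta(v_\ell))\varphi_\ell$. It therefore dominates its homology class as $\varepsilon\to0$, and a rescaled coefficient of $T$ tends to $q^{\mathrm{cut}(S)}$.

Given crossing lines $\ell,\ell'$, take $\eta$ near the solution of $\eta(v_\ell)=\gamma_\ell$, $\eta(v_{\ell'})=\gamma_{\ell'}$. This produces four sets $S$, $S\cup\{\ell\}$, $S\cup\{\ell'\}$, $S\cup\{\ell,\ell'\}$. The alternating sum of their cuts is $-2n_{\ell\cap\ell'}$. Thus the limiting diagonal operators separate all basis states. The spectrum is simple for small $\varepsilon$, and simplicity is a Zariski-open condition. ∎

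## 5. Counting solutions of the Baxter equations

### 5.1. Exponential polynomials

Let $\mathcal V$ be the span of the sequences $p(s)\xi^s$, where $s\in\mathbb Z$, $p$ is a polynomial, and $\xi\in\mathbb C^*$ is called the *base*. It is a $D$-module under
$$(X\psi)(s)=\psi(s+1),\qquad (Y\psi)(s)=t^s\psi(s).$$
The *leading part* of $\psi$ is the sum of its terms with largest $|\xi|$.

**Lemma 7.** *Let $0\ne\sigma\in D$ have lowest row $Y^jp(X)$. Then $\dim\ker_{\mathcal V}\sigma$ is at most the number of nonzero roots of $p$, counted with multiplicity. Moreover, $i-j$ varies on the support of $\sigma$ by at least*
$$\dim\ker_{\mathcal V}\sigma+\dim\ker_{\mathcal V}\omega(\sigma).$$

*Proof.* The operator $X$ preserves $|\xi|$, while $Y$ multiplies it by $t<1$. So leading parts of elements of $\ker\sigma$ lie in $\ker p(X)$, which gives the first claim.

Thus the lowest row has length at least $\dim\ker\sigma$, and the leftmost column has length at least $\dim\ker\omega(\sigma)$. Compare $i-j$ at the right end of that row and at the top of that column. ∎

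### 5.2. Frames

Fix the $d_a$ and $d_c$, and number the $a$-lines so that $d_1\le\dots\le d_A$. Let $\Gamma$ be the group of invertible $A\times A$ matrices $J$ with $J_{aa'}=0$ unless $a'\le a$ and $d_a\equiv d_{a'}\pmod 2$. Put
$$P=\bigoplus_ay^{d_a/2}\,\mathbb C[y^{\pm1}]\,e_a .$$
Let $P_r\subset P$ consist of the vectors whose $a$-th component has exponents in $[-d_a/2,\ d_a/2+r]$.

Each $J\in\Gamma$ makes $P$ a left $D$-module, by $YF=yF$ and $(XF)(y)=JF(ty)$. The operator $X$ preserves each $P_r$. The components of $F\mapsto J^sF(t^s)$ are module maps $P\to\mathcal V$.

A *frame* is a pair $(J,Q)\in\Gamma\times P_0$. Its sequences $\psi_1,\dots,\psi_A$ are the components of $J^sQ(t^s)$. The frame is *good* if:

1. $X$ has disjoint spectra on different homogeneous components of $P$;
2. the $\psi_a$ are linearly independent.

Under condition 1, every submodule of $P$ is graded. It therefore consists of the vectors with coefficients in a $J$-stable subspace $E\subset\mathbb C^A$ that is compatible with the splitting by parity of $d_a$. Condition 2 then implies that $Q$ generates $P$.

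Define $\Gamma',P',J',Q',\psi'$ in the same way from the $c$-lines, using a variable $x$. Regard $P'$ as a right module through $\omega$.

For nonresonant $J=\operatorname{diag}(1/z_a)$ we have $P\cong\bigoplus_aD/D(1-\zeta_aX)$, with generators $y^{-d_a/2}e_a$. Such a frame is good exactly when all components of $Q$ are nonzero. With the same choice for $J'$, equations (1) become $\tau Q=0$ and $Q'\tau=0$.

Define a pairing $P'\times P\to\mathbb C^C\otimes\mathbb C^A$ by
$$\langle u'x^i,uy^j\rangle=t^{ij}\,J'^{\lfloor j\rfloor}u'\otimes J^{\lfloor i\rfloor}u .$$
It satisfies $\langle F'\sigma,F\rangle=\langle F',\sigma F\rangle$ for $\sigma\in D$. Write $D_\Delta$ for the span of the monomials in $\Delta$. We obtain a complex
$$D_\Delta\xrightarrow{\ \alpha\ }P_{B+C}\oplus P'_{A+B}\xrightarrow{\ \beta\ }\mathbb C^C\otimes\mathbb C^A,$$
where $\alpha(\tau)=(\tau Q,Q'\tau)$ and $\beta(F,F')=\langle Q',F\rangle-\langle F',Q\rangle$. Let $\Delta'=\Delta\cap\{i-j<A\}$.

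**Lemma 8.** *If both frames are good, then $\alpha$ is injective on $D_{\Delta'}$ and $\beta$ is surjective.*

*Proof.* On $\Delta'$ the function $i-j$ varies by less than $A+C$. So injectivity follows from Lemma 7.

Suppose a nonzero functional kills the image of $\beta$. Composed with the pairing, it gives a nonzero bilinear form on $P'\times P$ that vanishes on $(P'_{A+B},Q)$ and on $(Q',P_{B+C})$. Its two radicals are submodules. Let $\bar P$ and $\bar P'$ be the quotients. They are free over the Laurent polynomial rings, of ranks $\bar A,\bar C\ge1$.

Let $E\subset\mathbb C^A$ describe the radical in $P$. Choose a basis $\{e_a\}_{a\in I}$ of $\mathbb C^A/E$ greedily, from the largest index down. Every other $e_a$ is congruent to a combination of chosen vectors of larger index and the same parity. So in this basis the image $\bar P_r$ of $P_r$ is described by the original exponent bounds. With $n=\sum_{a\in I}d_a$, we get
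$$\dim\bar P_r=n+(r+1)\bar A .$$
Define $n'$ in the same way for $\bar P'$.

The images of $Q,XQ,\dots,X^{\bar A-1}Q$ are independent over $\mathbb C(y)$. Otherwise they would span a proper $X$-stable subspace, contradicting the fact that $Q$ generates. Their determinant has exponents in $[-n/2,n/2]$. Hence their $\mathbb C[y^{\pm1}]$-span $R$ has codimension at most $n$ in $\bar P$.

If $F'\in P'_1$, $k\in\mathbb Z$ and $0\le i<\bar A$, then $F'Y^kX^i\in P'_{A+B}$. So $F'$ is orthogonal to $R$. The form is nondegenerate on $\bar P'\times\bar P$, and therefore $n'+2\bar C\le n$. By symmetry $n+2\bar A\le n'$, a contradiction. ∎

The conclusions of Lemma 8 are Zariski-open conditions on the frames. Where they hold,
$$\mathcal E=\ker\beta\,/\,\alpha(D_{\Delta'})$$
is a vector bundle. Since $|\Delta'|=AB+BC+AC+A+C$, its rank is $N_A+N_C$.

For parameters $\zeta_b\in\mathbb C^*$, the element $\alpha\big(\prod_b(1-\zeta_bZ)X^A\big)$ defines a section $\mathfrak s$ of $\mathcal E$. It vanishes exactly when there is an element
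$$\tau\in\prod_b(1-\zeta_bZ)X^A+D_{\Delta'}\qquad\text{with}\qquad\tau Q=0,\quad Q'\tau=0 .$$
We call such a $\tau$ a *solution*. It is unique for given frames and $\zeta_b$, and is a regular function on the zero locus. Only one side of its boundary is prescribed.

### 5.3. The count

Take $J=\operatorname{diag}(1/z_a)$ and $J'=\operatorname{diag}(1/z_c)$ nonresonant. Then $\mathcal E$ and $\mathfrak s$ descend to
$$\mathbb P=\prod_a\mathbb P^{d_a}\times\prod_c\mathbb P^{d_c},$$
whose dimension equals the rank of $\mathcal E$.

The zero locus is projective, so $\tau$ takes finitely many values on it. By Lemma 7, the kernels of $\tau$ and $\omega(\tau)$ have dimensions exactly $A$ and $C$. By nonresonance, $\tau$ then determines each component of $Q$ and $Q'$ up to a scalar. So the zero locus is finite.

The number of zeros, with multiplicity, is the top Chern number of $\mathcal E$ [F, §14.1]. If $h_\ell$ denotes the hyperplane classes, this is the coefficient of $\prod h_\ell^{d_\ell}$ in
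$$\frac{\prod_a(1+h_a)^{d_a+B+C+1}\prod_c(1+h_c)^{d_c+A+B+1}}{\prod_{a,c}(1+h_a+h_c)} .$$
Write this coefficient as a residue and substitute $h_\ell=u_\ell/(1-u_\ell)$. It becomes the coefficient of $\prod u_\ell^{d_\ell}$ in
$$\prod_a(1-u_a)^{-B-2}\prod_c(1-u_c)^{-B-2}\prod_{a,c}(1-u_au_c)^{-1}.$$
This counts the choices of occupation numbers $n_v\ge0$ and integers $r_\ell,r'_\ell\ge0$ with
$$r_\ell+r'_\ell+\sum_{v\in\ell}n_v=d_\ell\qquad\text{for every $a$-line and $c$-line }\ell.\tag{7}$$

Group these choices according to $r$ and the charges $d^*$ of the state $n$. For each group, define weights $z^*$ by
$$z^*_\ell q^{d^*_\ell}=t^{-r_\ell}\zeta_\ell\quad(\ell=a,c),\qquad z_b^*q^{d_b^*}=\zeta_b .$$
By Section 4, every eigenvalue on $H_{d^*}$ at weights $z^*$ has Baxter polynomials. Shifting their exponents by $r_\ell$ gives a zero of $\mathfrak s$, whose solution is proportional to that eigenvalue.

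For generic parameters, these zeros are all distinct. The roots of the boundary polynomials determine $r$ and $d^*$, and Lemma 6 separates the eigenvalues within each group. Their number is the number of solutions of (7), so they are all the zeros. We have proved the following.

**Proposition 9.** *For nonresonant $(z_a,z_c,\zeta_b)$ outside a proper algebraic subset, every solution is proportional to an eigenvalue on one of the finitely many sectors $H_{d^*}$, at the weights $z^*$.*

Call these parameters *generic*.

**Lemma 10.** *Assume (H), and let $\tau$ be admissible for $(z,d)$. Suppose a multiple of $\tau$ is a limit of solutions at generic parameters tending to $(z_a,z_c,\zeta_b)$. Then $\tau$ is an eigenvalue on $H_d$.*

*Proof.* Pass to a subsequence on which $(r,d^*)$ is fixed and the unit eigenvectors converge. The limiting eigenvalue is proportional to $\tau$. Both have constant term 1, so they are equal. Thus $\tau$ is admissible for both $(z,d)$ and $(z^*,d^*)$.

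The coefficient of $X^A$ gives $\sum r_a=0$, so all $r_a=0$. The product of the roots on the top side then gives $\sum d_a^*=\sum d_a$. Since $d_a^*\le d_a$, all $d_a^*=d_a$. The same argument applies to the $c$-lines.

The side $j-i=C$ shows that the multisets $\{\zeta_bt^{-d_b^*}\}$ and $\{\zeta_bt^{-d_b}\}$ agree. By (H), $d_b^*=d_b$. Hence $(z^*,d^*)=(z,d)$. ∎

**Proof of Theorem 1.** Necessity and generic simplicity were proved in Section 4. An admissible $\tau$ satisfying (1) gives an isolated zero of $\mathfrak s$ on $\mathbb P$. Since $\operatorname{rank}\mathcal E=\dim\mathbb P$, this zero persists under small changes of the parameters. Lemma 10 now applies. ∎

## 6. Resonant parameters: proof of Theorem 2

It remains to prove sufficiency. Let $\tau$ be admissible and satisfy the convergence conditions. We construct good frames for $\tau$ and deform them to generic ones.

We give the details for the $a$-lines, where $|z_a|=1$. For the $c$-lines, apply the same argument to $\omega(\tau)$ after the substitution $X\mapsto q^{-A-B}X$.

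**Step 1: the kernel of $\tau$.** We have $k_j(x)=\sum_ig_{ij}(q^jx)^i$, so $k_j$ has no pole in $|x|<q^{-j}$. For an integer $m\ge0$ and a polynomial $p$, put
$$\psi(s)=\sum_j\ \sum_{|\xi|=q^{-m}}\operatorname{Res}_{x=\xi}\,(t^jx)^s\,k_j(x)\,p(x).$$
Only $j\le m$ contributes, and (5) gives $\tau\psi=0$. The bases of $\psi$ have moduli in $\{q^{-m},q^{2-m},\dots,q^m\}$. Let $V=\ker_{\mathcal V}\tau$, and let $V_m\subset V$ be the subspace defined by this condition on the moduli.

The roots of $\tau_0$ on the circle $|x|=q^{-m}$ are the numbers $1/\zeta_a$ with $d_a=m$. So, as $p$ varies, the term $j=0$ of $\psi$ runs over all of
$$K_m=\ker\prod_{d_a=m}(1-\zeta_aX).$$
This gives $A$ elements of $V$ with independent leading parts. By Lemma 7 they form a basis. Consequently the $V_m$ span $V$, and taking the part with $|\xi|=q^{-m}$ identifies $V_m/V_{m-2}$ with $K_m$.

**Step 2: a good frame.** Define
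$$\mathcal J\big(p(s)\xi^s\big)=\frac{\xi}{|\xi|}\,p(s+1)\,\xi^s .$$
This operator commutes with $D$ and preserves each $V_m$. On $K_m$ it acts as $q^mX$, which is a cyclic operator with eigenvalues $1/z_a$.

Choose a basis $\psi_a\in V_{d_a}$ of $V$ in which $\mathcal J$ is triangular. Then the column vector $\psi$ satisfies $\mathcal J\psi=J\psi$, with $J\in\Gamma$ and $J_{aa}=1/z_a$.

Write $\psi(s)=\sum_{j\in\frac12\mathbb Z}\psi^{(j)}(s)\,t^{js}$, where each $\psi^{(j)}$ has bases of modulus 1. Then $\psi^{(j)}(s+1)=J\psi^{(j)}(s)$, and hence
$$\psi(s)=J^sQ(t^s),\qquad Q=\sum_j\psi^{(j)}(0)\,y^j\in P_0 .$$
The frame $(J,Q)$ is good, because the eigenvalues of $J$ all have the same modulus and the $\psi_a$ are independent. Also $\tau Q=0$. Together with the frame for the $c$-lines, this gives a zero $o$ of $\mathfrak s$.

**Step 3: deformation.** Let $J,Q,J',Q'$ and the $\zeta_b$ all vary. Restrict to the Zariski-open set where $\mathcal E$ is defined and both families of sequences are independent. Let $\mathcal Z$ be the zero locus of $\mathfrak s$ there. Since $\mathcal E$ has rank $N_A+N_C$, every component of $\mathcal Z$ has dimension at least
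$$\dim\Gamma+\dim\Gamma'+A+B+C .$$
Let $\pi:\mathcal Z\to(\mathbb C^*)^{A+B+C}$ record the $\zeta_b$ and the diagonals of $J,J'$. We claim that its fibre has dimension at most $\dim\Gamma+\dim\Gamma'$ at $o$.

On this fibre, the sequences $\psi_a$ and $\psi'_c$ lie in two fixed finite-dimensional subspaces of $\mathcal V$. Consider the elements
$$\sigma\in\prod_b(1-\zeta_bZ)X^A+D_{\Delta'}$$
for which $\sigma$ and $\omega(\sigma)$ have kernels of dimensions at least $A$ and $C$ in these subspaces. They form a closed affine variety. A point at infinity would be a nonzero element of $D_{\Delta'}$ with the same property, contradicting Lemma 7. So this variety is finite, and the solution is constant on the fibre near $o$.

A nearby frame in the fibre is therefore determined by a basis $\psi_a\in V_{d_a}$ of the same space $V$, satisfying $\mathcal J\psi=J\psi$ with $J\in\Gamma$. Such a basis gives a complete $\mathcal J$-stable flag in each $K_m$. A cyclic operator has finitely many invariant flags, and bases giving the same flags differ by an element of $\Gamma$. The same holds for the $c$-lines, which proves the claim.

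By the theorem on fibre dimensions, any component of $\mathcal Z$ through $o$ dominates the parameter space. So $o$ is a limit of zeros with generic parameters. At such a zero, $J$ can be diagonalized within $\Gamma$, by $(J,Q)\mapsto(\gamma J\gamma^{-1},\gamma Q)$. The components of $\gamma Q$ are nonzero, because the sequences remain independent. The same holds for $J'$. Lemma 10 now shows that $\tau$ is an eigenvalue on $H_d$. ∎

## 7. The evolution operator: proof of Theorem 3

We recover $U$ from the coefficients of $T^{-1}$ by sending the flow on the diagonal lines to infinity.

**Step 1: $W$ is a partial transpose of $\mathtt r$.** By (2),
$$\mathtt r|n_1,n_2,n_3\rangle=(\mathbf a_1^+\mathbf a_3^+-q\mathbf k_1\mathbf k_3\mathbf a_2^+)^{n_2}(\mathbf k_3\mathbf a_1^++\mathbf k_1\mathbf a_2^+\mathbf a_3^-)^{n_1}|0,0,n_3\rangle .$$
The summands in each bracket $t$-commute. When $n_1+n_2$ and $n_2+n_3$ are conserved, the binomial theorem gives
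$$\langle n'|\mathtt r|n\rangle=\sum_s{n_1\brack n_2'-s}{n_2\brack s}\frac{(t)_{n_3}}{(t)_\lambda}(-q)^sq^{\mu\lambda+\mu s+\lambda s},$$
summed over $\mu=n_1-n_2'+s\ge0$ and $\lambda=n_3'-n_2+s\ge0$. Compare this with (3) for $(m,l,m',l')=(n_1,n_3',n_1',n_3)$. We get
$$\langle n_2'|W|n_2\rangle=(-q)^{n_3'-n_2}\frac{(t)_{n_3'}}{(t)_{n_3}}\,\langle n'|\mathtt r|n\rangle .\tag{8}$$

**Step 2: a limit formula.** Put $z=(-q)^M$ and $\nu_j=\binom{j+M-1}{M-1}$. We claim that on $H_d$, for each fixed $k$ and as $j\to\infty$,
$$G_{j-k,j}=O(\nu_j|z|^j),\qquad \frac{G_{j-e,j}}{\nu_jz^j}\longrightarrow(-q)^{-N_A}\,U .\tag{9}$$

Fix initial and final basis states. At every vertex on an $a$-line, replace $W$ by $(-q)^{-l}W$. Since $\sum l=j$ along each $a$-line, this divides the total weight by $z^j$. By (3), there is a constant $K$ such that the relevant matrix elements satisfy
$$|W|\le K\,q^l\,q^{(m-K)_+(l-K)_+}.$$

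Parametrize flows by their minima $m_\ell$, as before. For fixed $i-j$, the difference $\sum m_a-\sum m_c$ is constant. Put $R=\sum m_a$. The crossing of the most heavily occupied $a$-line and $c$-line contributes $O(q^{\delta R^2})$ for some $\delta>0$. All other factors are bounded by an exponential in $R$, uniformly in the $m_b$.

For fixed $m_a,m_c$, there are at most $\nu_j$ choices of the $m_b$, and asymptotically that many. The proportion of choices in which some $m_b$ stays below a given bound tends to zero. This proves the first assertion of (9). By dominated convergence, we may compute the limit by sending all $m_b$ to infinity.

At a vertex $a\cap b$, as $l\to\infty$, only the term $\mu=s=0$ of (3) survives:
$$(-q)^{-l}\langle n'|W|n\rangle\to(-q)^{-n}\,\delta_{m,n'}\,\delta_{m',n}.$$
At a vertex $b\cap c$, as $m\to\infty$, only the term $\lambda=s=0$ survives:
$$\langle n'|W|n\rangle\to\frac{(t)_n}{(t)_{n'}}\,\delta_{l,n}\,\delta_{l',n'}.$$
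So at each integer point $p$ the flow is forced to be $(m,l,m',l')=(n_\leftarrow,n'_\downarrow,n'_\rightarrow,n_\uparrow)$. Its diagonal flux is $i-j=-e$.

Now insert (8). The factors $(t)_n$ cancel, the powers of $-q$ multiply to $(-q)^{-N_A}$, and the edge weights are those in the definition of $U$. This proves (9).

Each $G_{ij}$ is a polynomial in the coefficients of $T$. They generate a finite-dimensional algebra on $H_d$, which is closed, so it contains $U$.

**Step 3: evaluating the limit.** By Proposition 5, $f\tau^{-1}=\sum_jp_j(X)Y^j$ with polynomials $p_j$. We have $\deg f=N_A+M$, $\deg\tau_0=M$ and $\deg\tau_r\le M+r$. Induction on $j$ in the identity $(f\tau^{-1})\tau=f$ gives $\deg p_j\le N_A+j$. Hence
$$f\tau^{-1}=\sum_{k\le N_A}X^kF_k(Z)$$
lies in the skew Laurent series ring $\mathbb C[[Z]]((X^{-1}))$.

In this ring $\tau$ is invertible. Its leading term is $\kappa(1-\zeta Z)^MX^M$, where $\kappa=q^{N_A}\prod_a(-z_a)$. Its inverse is $\sum_{k\ge0}X^{-M-k}\rho_k(Z)$, with
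$$\sum_r\theta_r(t^nx)\,\rho_{n-r}(x)=\delta_{n0}.$$
Therefore $F_{-e}=\sum_kf_{M-e+k}\,\rho_k$.

Each $\rho_k$ is rational. It has a pole of order at most $M$ at $1/\zeta$, and its other poles have larger modulus. The recursion gives
$$\lim_{x\to1/\zeta}(1-\zeta x)^M\rho_k(x)=\phi_k/\kappa .$$

Compute the coefficient of $[j-e,j]$ in $f\tau^{-1}$ in two ways. First, it equals $\sum_kf_kq^{kj}g_{j-e-k,j}$. By (9), this is
$$\nu_jz^j\big((-q)^{-N_A}\Lambda+o(1)\big).$$
Second, it is $q^{-ej}$ times the coefficient of $x^j$ in $F_{-e}(x)$. Since $\zeta=zq^e$, comparing the two gives
$$\Lambda=(-q)^{N_A}\lim_{x\to1/\zeta}(1-\zeta x)^MF_{-e}(x).\tag{10}$$
Substituting the expression for $F_{-e}$ proves Theorem 3. ∎

## 8. Explicit Bethe equations

Theorems 1–3 need no assumption on Bethe roots. We now translate them into the variables of [S3], for eigenvalues whose roots are regular.

Take the Kagome lattice with $e=0$ and nonresonant parameters, and put $N=N_A=N_C$. The module $D/D(1-\zeta_aX)$ is $\mathbb C[x^{\pm1}]$, where $Z$ acts by $x$ and $X$ acts by $F(x)\mapsto F(tx)/\zeta_a$. In it, $Q_a$ becomes a polynomial $\hat Q_a(x)$. The top and bottom sides of $\tau$ force it to have degree $d_a$ and nonzero constant term. Put
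$$\mathbf Q(x)=\det\big(\zeta_a^{-i}\hat Q_a(t^ix)\big)_{a;\ 0\le i<M}.$$
Its extreme coefficients are nonzero multiples of Vandermonde determinants, so it has $N$ nonzero roots $\sigma_k$. Call them *regular* if they are distinct, $\sigma_k\ne t\sigma_l$, and $\zeta\sigma_k\notin t^{\mathbb Z}$. Set
$$x_k=\frac q{\zeta\sigma_k},\qquad u_k=\frac{x_k-q}{1-qx_k},\qquad S_{kl}=\frac{q^{-1}x_k-qx_l}{x_k-x_l}.$$

**Proposition 11.** *If the roots are regular, then $\Lambda=u_1\cdots u_N$. Moreover, there are numbers $p_k,\tilde p_k$ with $p_k\tilde p_k=x_ku_k^M$ such that, summing over $I\subset\{1,\dots,N\}$,*
$$\sum_Iy^{|I|}\prod_{k\in I}p_k\prod_{k\in I,\,l\notin I}S_{kl}=\prod_a\prod_{r=1}^{d_a}(1+yw_aq^{d_a+1-2r}),$$
$$\sum_Iy^{|I|}\prod_{k\in I}\tilde p_k\prod_{k\in I,\,l\notin I}S_{lk}=\prod_c\prod_{r=1}^{d_c}(1+yw_cq^{d_c+1-2r}).$$
*If only one line $c$ has $d_c\neq0$, then $\tilde p_k=w_c$ for all $k$.*

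The left sides generate the Ruijsenaars–Schneider Hamiltonians, as in the quantum–classical duality for spin chains [BLZZ].

*Proof.* **The two identities.** By Cramer's rule, a unique operator $L=1+\sum_{i=1}^Mc_i(Z)X^i$ with rational coefficients kills all the $\hat Q_a$. Its top coefficient is $c_M=\kappa\,\mathbf Q(x)/\mathbf Q(tx)$. Its symbol satisfies
$$L(0,X)=\prod_a(1-\zeta_aX),\qquad L(\infty,X)=\prod_a(1-\zeta_at^{-d_a}X).$$
At $x=\sigma_k$, the matrix defining $\mathbf Q$ has corank one. Both $L(\sigma_k,X)$ and $X^{-1}\operatorname{Res}_{x=\sigma_k/t}L(x,X)$ give null vectors of it. So for some numbers $r_k$,
$$L(x,X)=L(0,X)+\sum_k\frac{tx}{tx-\sigma_k}\,r_kX\,L(\sigma_k,X).\tag{11}$$

Put $\mathsf L_{kl}=t\sigma_kr_l/(t\sigma_k-\sigma_l)$ and $\chi(X)=\det(1-X\mathsf L)$. The matrix $(\mathsf L_{kl}-r_l)$ is conjugate to $\mathsf L/t$. Solve (11) at the points $x=\sigma_k$, let $x\to\infty$, and apply the matrix determinant lemma. This gives
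$$\frac{\chi(X/t)}{\chi(X)}=\frac{L(\infty,X)}{L(0,X)},\qquad\text{hence}\qquad\chi(X)=\prod_a\prod_{r=0}^{d_a-1}(1-\zeta_at^{-r}X).$$
Define $p_k$ by $qr_k/(t-1)=p_k\prod_{l\ne k}S_{kl}$. Expanding $\chi$ in principal minors by Cauchy's determinant formula gives the first identity.

Through $\omega$, the $c$-lines similarly give $\tilde L=1+\sum_jY^j\tilde c_j(Z)$ and $\tilde{\mathbf Q}$. Division gives $\tau=L'L$, with $L'$ of degree $M$ in $Y$. On each right module $\mathbb C(x)$ attached to a $c$-line, $X=qZY^{-1}$ raises the order of vanishing at 0, so $L$ acts injectively. Hence $Q_cL'=0$ for all $c$, and
$$\tau=\tilde L\,g(Z)\,L$$
for a rational function $g$. The two diagonal sides of $\Delta$ give
$$g(x)=(1-\zeta x)^M\frac{\mathbf Q(tx)}{\mathbf Q(x)}=(1-\zeta x)^M\frac{\tilde{\mathbf Q}(tx)}{\tilde{\mathbf Q}(x)} .$$
So $\tilde{\mathbf Q}$ is proportional to $\mathbf Q$. Define $\tilde r_k$ as in (11), and $\tilde p_k$ by $q\tilde r_k/(t-1)=t^M\tilde p_k\prod_{l\neq k}S_{lk}$. The second identity follows as before.

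**The product $p_k\tilde p_k$.** The coefficient of $X^{M-1}$ in $\tau$ is the polynomial
$$g(x)c_{M-1}(x)+q^{-1}x\,\tilde c_1(x/t)\,\kappa\,(1-\zeta x/t)^M .$$
Its residue at $\sigma_k$ vanishes. By (11), $r_kc_{M-1}(\sigma_k)=\kappa\,\mathbf Q(\sigma_k/t)/(\sigma_k\mathbf Q'(\sigma_k))$. Combining these facts gives
$$\frac{t\,r_k\tilde r_k}{(t-1)^2}=\frac q{\sigma_k}\Big(\frac{1-\zeta\sigma_k}{1-\zeta\sigma_k/t}\Big)^M\prod_{l\ne k}S_{kl}S_{lk},$$
which is $p_k\tilde p_k=x_ku_k^M$.

**The eigenvalue.** The operator $f(X)$ kills every $\hat Q_a$, so $fL^{-1}$ is a polynomial in $X$ with constant term 1. Consider the part of $X$-degree zero in $(fL^{-1})g^{-1}\tilde L^{-1}$. By regularity, only its term $g^{-1}$ has a pole at $1/\zeta$. By (10),
$$\Lambda=(-q)^N\,\mathbf Q(1/\zeta)/\mathbf Q(t/\zeta)=\prod_ku_k .$$

**One occupied line.** If only the line $c$ has nonzero charge, then
$$\tilde L=\prod_{c'\ne c}(1-\zeta_{c'}Y)\cdot\big(1-\zeta_cY\,\mathbf Q(Z)/\mathbf Q(tZ)\big).$$
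Taking residues gives $\tilde p_k=w_c$. ∎

Suppose all particles belong to one vertical line, and let the weights tend to 1 with the roots remaining regular. Then $p_k=x_ku_k^M$, and the first identity becomes Sergeev's system $\mathcal F_n=P_{n,N}$ of [S3]. Its right side is $(1+y)^N$ for particles at distinct points of the line, and $(-q^{1-N}y;q^2)_N$ for particles at one point, as he proposed.

For $K\times L$ patterns with $K,L\ge2$, our equations contain both $p$ and $\tilde p$. We do not claim the reduced form conjectured for that case in [S3].
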